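\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mz}{\mathrm{Z}}
\DeclareMathOperator{\Gdim}{\textnormal{G-dim}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short proof on Tate homology and local cohomology]{A short proof of a
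relationship between Tate homology and local cohomology of tensor products of
modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgharzadeh, Celikbas, and Sadeghi proved that, under conditions on depths and
supports, the first few local cohomology modules of a tensor product with respect
to a specialization-closed subset are Tate homology modules. We give a short proof
of their theorem in its full generality. All the maps in the theorem are read off
from one long exact sequence, which comes from the comparison map of a complete
resolution. The argument uses neither the depth formula nor Auslander transposes,
and it allows one of the two modules to be infinitely generated.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note $R$ is a commutative Noetherian ring and $M$ is a finitely generated
$R$-module. Other modules are finitely generated only when we say so. The letter
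$\fm$ stands for the maximal ideal of $R$ whenever $R$ is local.

Our purpose is to give a short proof of the main theorem of Asgharzadeh, Celikbas,
and Sadeghi~\cite[3.1]{ACS}, which first appeared in~\cite[7.1]{AOM}. The following
case shows its content.

\begin{thm}[{\cite[1.1]{ACS}}]\label{intro}
Suppose $R$ is a Gorenstein local isolated singularity of dimension $d$, and $M$
and $N$ are finitely generated maximal Cohen-Macaulay $R$-modules. Then there are
homomorphisms $\widehat{\Tor}^R_{-i}(M,N)\to\hh^i_{\fm}(M\otimes_RN)$ that are
bijective for $0\leq i<d$ and injective for $i=d$.
\end{thm}

The general statement, Theorem~\ref{main} below, allows any commutative Noetherian
ring, any module $M$ of finite Gorenstein dimension, and any specialization-closed
subset $\mz$ of $\Spec(R)$ in place of $\{\fm\}$.

The proof in~\cite{ACS} embeds $M$ into a module of finite projective dimension
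with totally reflexive cokernel. It treats the former by two applications of
Auslander's depth formula, and the latter by means of the Auslander transpose and a
passage from $\Ext$ to Tate cohomology to Tate homology. This takes six auxiliary
results~\cite[3.2--3.5, 5.2, and 7.2]{ACS}. Celikbas, Le, Matsui, and
Sadeghi~\cite[2.8]{CLMS} gave a separate proof, with the same embedding and the
same tools, of the vanishing criterion that the theorem yields for $\mz=\{\fm\}$;
see also the earlier result of Sadeghi~\cite[3.1]{Sa}.

We work instead with a complete resolution $T\to P\to M$ whose comparison map is
surjective, say with kernel $K$, and take local cohomology of a truncation of
\[
0\longrightarrow K\otimes_RN\longrightarrow T\otimes_RN\longrightarrow
P\otimes_RN\longrightarrow0.
\]
The hypothesis on supports says that the middle term contributes
$\widehat{\Tor}^R_{-i}(M,N)$ and that the right-hand term contributes
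$\hh^i_{\mz}(M\otimes_RN)$. The hypothesis on depths says that the left-hand term
contributes nothing in low degrees. This proves the theorem at once, with no
induction and no separate cases.

The closest precedent for this argument is the proof of the derived depth formula
by Christensen and Jorgensen~\cite[2.3]{CJ}. They replace the cone of $T\to P$ by a
complex of projective modules that is bounded on the left, and tensor it with an
injective resolution of $N$. We borrow this idea. In their setting $R$ is local and
$T\otimes_RN$ is exact. What we add is that $T\otimes_RN$ can be kept in the
calculation when its cohomology is merely torsion, and that an estimate made one
indecomposable injective module at a time handles all the primes of $\mz$
together. Exact sequences that compare $T$ with $P$ go back to Buchweitz~\cite{Bu}
and to Avramov and Martsinkovsky~\cite{AM}.

Section~\ref{prelim} lists the standard facts we quote. Section~\ref{mainsection}
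deduces the theorem from two auxiliary results, and Section~\ref{proofs} proves
them. No result of~\cite{AOM} or~\cite{ACS} is used.

\section{Preliminaries: Notation and standard facts}\label{prelim}

\begin{chunk}\textbf{Setup}.\label{setup}
We write $(-)^*=\Hom_R(-,R)$. For an $R$-module $N$ and a prime $\fp$ with residue
field $k(\fp)$, we put
\[
\depth_{R_\fp}(N_\fp)=\inf\{b:\Ext^b_{R_\fp}(k(\fp),N_\fp)\neq0\}.
\]
This is the usual depth if $N$ is finitely generated, and it is $\infty$ if
$N_\fp=0$.

All complexes are indexed cohomologically, so projective resolutions lie in degrees
$\leq0$. A complex $X$ is \emph{left-bounded} if $X^i=0$ for all $i\ll0$. Let $D$
be a double complex in which $D^{a,b}=0$ whenever $a$ or $b$ lies below some fixed
integer. Recall that, if $\hh^a(D^{\bullet,b})=0$ for all $a,b$ with $a+b=i$, then
the total complex of $D$ has no cohomology in degree $i$. The same holds with the
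two indices interchanged; see~\cite[5.6]{We}.
\end{chunk}

\begin{chunk}\textbf{Gorenstein dimension}.\label{gdim}
Suppose the Gorenstein dimension $\Gdim_R(M)$ is finite, and let $\fp$ be a prime
with $M_\fp\neq0$. Then $\Gdim_{R_\fp}(M_\fp)$ is finite, it is the largest $j$
with $\Ext^j_{R_\fp}(M_\fp,R_\fp)\neq0$, and it equals
$\depth(R_\fp)-\depth_{R_\fp}(M_\fp)$ by the Auslander-Bridger formula;
see~\cite[4.13]{AuBr} and~\cite[1.2.7, 1.3.2, and 1.4.8]{Ch}. Hence, for every
prime $\fp$,
\begin{equation}\label{AB}\tag{\ref*{gdim}.1}
\Ext^j_R(M,R)_\fp\neq0\quad\Longrightarrow\quad
j\leq\depth(R_\fp)-\depth_{R_\fp}(M_\fp).
\end{equation}
\end{chunk}

\begin{chunk}\textbf{Tate homology}.\label{tate}
If $\Gdim_R(M)<\infty$, then $M$ has a \emph{complete resolution}
$T\xrightarrow{\tau}P\to M$. This means that $T$ and $P$ are complexes of finitely
generated projective modules, $P$ resolves $M$, both $T$ and $T^*$ are exact, and
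$\tau$ is a morphism of complexes with $\tau^i$ bijective for all $i\ll0$. One may
take $\tau$ to be surjective~\cite[3.1]{AM}, and we always do so. By definition,
\[
\widehat{\Tor}^R_{-i}(M,N)=\hh^i(T\otimes_RN)\quad\text{for all }i\in\ZZ,
\]
and these modules are independent of the chosen complete resolution;
see~\cite[2.2]{CJ}. Set $K=\ker(\tau)$. As each $P^i$ is projective, the exact
sequence
\begin{equation}\label{KTP}\tag{\ref*{tate}.1}
0\longrightarrow K\longrightarrow T\xrightarrow{\ \tau\ }P\longrightarrow0
\end{equation}
splits in each degree. So $K$ is a left-bounded complex of finitely generated
projective modules.
\end{chunk}

\begin{chunk}\textbf{Local cohomology of modules}.\label{lcm}
Let $\mz\subseteq\Spec(R)$ be \emph{specialization-closed}, that is,
$\V(\fp)\subseteq\mz$ for each $\fp\in\mz$. The functors $\hh^i_{\mz}$ are the
right derived functors of
$\Gamma_{\mz}(N)=\{x\in N:\Supp_R(Rx)\subseteq\mz\}$. We call $N$ \emph{torsion}
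if $\Gamma_{\mz}(N)=N$ or, equivalently, if $\Supp_R(N)\subseteq\mz$.

Let $I$ be a minimal injective resolution of an arbitrary $R$-module $N$. Then
$I^b$ is a direct sum of injective hulls $\E_R(R/\fp)$, and the multiplicity of
$\E_R(R/\fp)$ is the rank of $\Ext^b_{R_\fp}(k(\fp),N_\fp)$ over $k(\fp)$;
see~\cite[18.5 and 18.7]{Mat}. Each nonzero submodule of $\E_R(R/\fp)$ has support
$\V(\fp)$, so $\Gamma_{\mz}$ keeps the summands with $\fp\in\mz$ and kills the
others. This has two consequences:
\begin{enumerate}[\rm(i)]
\item $\Gamma_{\mz}(I^b)$ is a direct sum of modules $\E_R(R/\fp)$ with
$\fp\in\mz$ and $\depth_{R_\fp}(N_\fp)\leq b$.
\item If $N$ is torsion, then $\Gamma_{\mz}(I)=I$, and so $\hh^i_{\mz}(N)=0$ for
all $i\geq1$.
\end{enumerate}
\end{chunk}

\begin{chunk}\textbf{Local cohomology of complexes}.\label{lcc}
For a left-bounded complex $X$ one sets
$\hh^i_{\mz}(X)=\hh^i(\Gamma_{\mz}(J))$, where $X\to J$ is any quasi-isomorphism
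to a left-bounded complex of injective modules. As for every left exact functor, a
short exact sequence of left-bounded complexes gives a long exact sequence of
these modules, and there is a convergent spectral sequence
\begin{equation}\label{ss}\tag{\ref*{lcc}.1}
E_2^{p,q}=\hh^p_{\mz}\big(\hh^q(X)\big)\Longrightarrow\hh^{p+q}_{\mz}(X);
\end{equation}
see~\cite[5.7 and 10.5]{We}.
\end{chunk}

\section{Main theorem: Tate homology and local cohomology in one exact sequence}
\label{mainsection}

For finitely generated $N$, the next statement is exactly~\cite[3.1]{ACS}.

\begin{thm}\label{main}
Let $\mz\subseteq\Spec(R)$ be specialization-closed, let $n$ be a nonnegative
integer, and let $M$ and $N$ be $R$-modules with $M$ finitely generated. Suppose
that:
\begin{enumerate}[\rm(i)]
\item $M$ has finite Gorenstein dimension.
\item Each $\fp\in\mz$ satisfies
$\depth_{R_\fp}(M_\fp)+\depth_{R_\fp}(N_\fp)\geq\depth(R_\fp)+n$.
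\item The modules $\Tor^R_i(M,N)$, for $i\geq1$, and $\widehat{\Tor}^R_j(M,N)$,
for $j\in\ZZ$, are supported in $\mz$.
\end{enumerate}
Then there are $R$-linear maps
\[
\theta^i\colon\widehat{\Tor}^R_{-i}(M,N)\longrightarrow\hh^i_{\mz}(M\otimes_RN)
\]
that are bijective for $0\leq i\leq n-1$ and injective for $i=n$.
\end{thm}

Theorem~\ref{intro} is the case $\mz=\{\fm\}$ and $n=d$. There $M_\fp$ is free for
each $\fp\neq\fm$, which gives (iii).

We need two auxiliary results, whose proofs are in Section~\ref{proofs}. The first
is a standard observation, and it is how hypothesis (iii) enters. The second is the
only place where hypothesis (ii) is used.

\begin{lem}\label{torsion}
Let $\mz\subseteq\Spec(R)$ be specialization-closed and let $X$ be a left-bounded
complex of $R$-modules.
\begin{enumerate}[\rm(i)]
\item If every $\hh^q(X)$ is torsion, then $\hh^i_{\mz}(X)\cong\hh^i(X)$ for all
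$i\in\ZZ$.
\item If $\hh^q(X)$ is torsion for $q<0$ and zero for $q>0$, then
$\hh^i_{\mz}(X)\cong\hh^i_{\mz}\big(\hh^0(X)\big)$ for all $i\geq0$.
\end{enumerate}
\end{lem}

\begin{prop}\label{vanishing}
Suppose hypotheses (i) and (ii) of Theorem~\ref{main} hold, and let $K$ be as
in~\ref{tate}. Then $\hh^i_{\mz}(K\otimes_RN)=0$ for all $i\leq n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the notation of~\ref{tate}. Fix $s\geq1$ such that $\tau^i$ is bijective
for all $i\leq-s$. Let $A$ and $B$ be the truncations of $T\otimes_RN$ and
$P\otimes_RN$ in which the term of degree $-s$ is replaced by the cokernel of the
incoming differential, and all terms of lower degree by zero. The
sequence~\eqref{KTP} stays exact after tensoring with $N$, and $\tau\otimes_RN$
identifies $T\otimes_RN$ with $P\otimes_RN$ in degrees $\leq-s$, where $K$ is
zero. So we have an exact sequence of left-bounded complexes
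\begin{equation}\label{KAB}\tag{\ref*{main}.1}
0\longrightarrow K\otimes_RN\longrightarrow A\longrightarrow B\longrightarrow0.
\end{equation}

For $q\geq-s$ we have $\hh^q(A)=\widehat{\Tor}^R_{-q}(M,N)$ and
$\hh^q(B)=\Tor^R_{-q}(M,N)$, and for $q<-s$ both modules are zero. By hypothesis
(iii), Lemma~\ref{torsion}(i) applies to $A$ and Lemma~\ref{torsion}(ii) applies
to $B$. Thus
\[
\hh^i_{\mz}(A)\cong\widehat{\Tor}^R_{-i}(M,N)\quad\text{and}\quad
\hh^i_{\mz}(B)\cong\hh^i_{\mz}(M\otimes_RN)\quad\text{for all }i\geq0.
\]
For each $i\geq0$, the long exact sequence of~\eqref{KAB} therefore reads
\begin{equation}\label{les}\tag{\ref*{main}.2}
\hh^i_{\mz}(K\otimes_RN)\longrightarrow\widehat{\Tor}^R_{-i}(M,N)
\xrightarrow{\ \theta^i\ }\hh^i_{\mz}(M\otimes_RN)\longrightarrow
\hh^{i+1}_{\mz}(K\otimes_RN).
\end{equation}
By Proposition~\ref{vanishing}, the first term is zero for $i\leq n$, and the last
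term is zero for $i\leq n-1$.
\end{proof}

\begin{rmk}
The sequence~\eqref{les} also shows that the cokernel of $\theta^n$ embeds into
$\hh^{n+1}_{\mz}(K\otimes_RN)$. This cokernel can be nonzero. Indeed, let $R$ be
local, $M=N=R$, $\mz=\{\fm\}$, and $n=\depth(R)$. Then all Tate homology vanishes,
whereas $\hh^n_{\fm}(R)\neq0$.
\end{rmk}

\section{Proofs of the two auxiliary results}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{torsion}]
Consider the spectral sequence~\eqref{ss}. If $\hh^q(X)$ is torsion, then
$E_2^{0,q}=\hh^q(X)$ and $E_2^{p,q}=0$ for $p>0$; see~\ref{lcm}(ii). In case (i),
only the column $p=0$ is left, and the claim follows. In case (ii), we have
$E_2^{p,q}=0$ if $q>0$, and also if $p>0>q$. Since the differentials raise $p$ and
lower $q$, they are all zero. The only term of total degree $i\geq0$ that can be
nonzero is $E_2^{i,0}=\hh^i_{\mz}\big(\hh^0(X)\big)$.
\end{proof}

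\begin{proof}[Proof of Proposition~\ref{vanishing}]
Let $I$ be a minimal injective resolution of $N$. Each $K^a$ is a direct summand
of a finitely generated free module. Hence $K^a\otimes_RI$ is an injective
resolution of $K^a\otimes_RN$, and
$\Gamma_{\mz}(K^a\otimes_RI)=K^a\otimes_R\Gamma_{\mz}(I)$. As $K$ is left-bounded,
\ref{setup} shows that $K\otimes_RN\to K\otimes_RI$ is a quasi-isomorphism to a
left-bounded complex of injective modules. Therefore
\[
\hh^i_{\mz}(K\otimes_RN)\cong\hh^i\big(K\otimes_R\Gamma_{\mz}(I)\big).
\]
By~\ref{setup} again, it suffices to show that
$\hh^a\big(K\otimes_R\Gamma_{\mz}(I^b)\big)\neq0$ implies $a+b>n$.

Suppose this module is nonzero. By~\ref{lcm}(i), there is a prime $\fp\in\mz$ with
$\depth_{R_\fp}(N_\fp)\leq b$ such that $\hh^a(K\otimes_RE)\neq0$, where
$E=\E_R(R/\fp)$. Dualizing~\eqref{KTP} gives an exact sequence
$0\to P^*\to T^*\to K^*\to0$. Its middle term is an exact complex, so
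$\hh^{-a}(K^*)\cong\hh^{1-a}(P^*)=\Ext^{1-a}_R(M,R)$. Since
$K\otimes_RE\cong\Hom_R(K^*,E)$ and $E$ is injective, we get
\[
0\neq\hh^a(K\otimes_RE)\cong\Hom_R\big(\Ext^{1-a}_R(M,R),E\big).
\]
As $E$ is an $R_\fp$-module, this forces $\Ext^{1-a}_R(M,R)_\fp\neq0$.
Now~\eqref{AB} and hypothesis (ii) give
\[
1-a\;\leq\;\depth(R_\fp)-\depth_{R_\fp}(M_\fp)\;\leq\;
\depth_{R_\fp}(N_\fp)-n\;\leq\;b-n.
\]
Thus $a+b>n$, as required.
\end{proof}

\end{document}
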